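\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{fullpage}
\usepackage{parskip}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\NC}{\mathsf{NC}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Nonzero Circulation in Planar Graphs\\ Requires Exponential Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Can one small weight function take the place of the Isolation Lemma in a planar
graph? For bipartite planar graphs it can. Polynomially bounded weights give every
cycle a nonzero circulation, and so they isolate a perfect matching in every subgraph
that has one. Whether bipartiteness is needed has been open since those weights were
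found, and the $\NC$ algorithms for planar matching avoid the question by counting.

We show that bipartiteness is needed, and we determine the cost of dropping it. There
are cubic planar graphs on $n$ vertices in which nonzero circulation forces weights of
size $2^{\Omega(\sqrt n)}$, and weights of size $2^{O(\sqrt n)}$ suffice in every
planar graph. The lower bound extends to lists: isolating all subgraphs takes
$\Omega(\sqrt n/\log n)$ polynomially bounded weight functions. The main new idea is a
way of merging many disjoint cycles into one without changing their total circulation.
It rests on an encoding argument for zero-sum subsets of randomly signed vectors.
\end{abstract}

\section{Introduction}

Is perfect matching in $\NC$, and can the Isolation Lemma of Mulmuley, Vazirani, and
Vazirani \cite{MVV} be derandomized to show it? Their algorithm needs small edge
weights under which the minimum weight perfect matching is unique. Most deterministic
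constructions of such weights go through the \emph{circulation} of an even cycle, which
is the alternating sum of its edge weights. If no cycle has zero circulation, then the
same weights work for the graph and for all of its subgraphs.

Planarity has been the main source of such weights. Building on work of Bourke, Tewari,
and Vinodchandran \cite{BTV}, Datta, Kulkarni, and Roy \cite{DKR} used polynomially
bounded weights of nonzero circulation to isolate matchings in bipartite planar graphs.
Tewari and Vinodchandran \cite{TV} derived such weights from Green's theorem. The method
was then carried to graphs of bounded genus \cite{DKTV} and to $K_{3,3}$-free and
$K_5$-free graphs \cite{AGGT}, always under the assumption of bipartiteness.

The non-bipartite planar case was left open. Kulkarni \cite{Kul} showed that sufficiently
strong and efficient isolation in planar graphs would have consequences such as
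$\mathsf{NL}\subseteq\oplus\mathsf{L}$. This says that the weights may be hard to
construct, but it does not speak against their existence. Unconditional lower bounds
are known for dense graphs. For $K_{n,n}$, Gopalan et al.\ \cite{GHK} proved a
quasi-polynomial bound for labels in characteristic two, and Kane, Lovett, and Rao
\cite{KLR} proved an exponential one. These bounds concern a bipartite graph, so they
have no counterpart among bipartite planar graphs.

Meanwhile, algorithms have advanced by other routes. Anari and Vazirani \cite{AV}, and
independently Sankowski \cite{San}, placed planar perfect matching in $\NC$ using
Kasteleyn's method of counting matchings \cite{Kas}. The quasi-$\NC$ algorithms of
Fenner, Gurjar, and Thierauf \cite{FGT} and of Svensson and Tarnawski \cite{ST} try
quasi-polynomially many weight functions, and ask for nonzero circulation on only a few
cycles at a time. Very recently, Chatterjee, Ghosh, Gurjar, Raj, and Thierauf
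\cite{CGGRT} placed bipartite matching in $\NC$ by an argument inspired by subspace
designs; see also \cite{KS}.

We do not resolve the question for general graphs, and we give no new algorithm. What we
settle is the reach of nonzero circulation in planar graphs. Call an even cycle
\emph{nice} if the rest of the graph has a perfect matching; only these cycles matter for
isolation. We prove the following.

\begin{theorem}\label{thm:main}
For every $N\ge 2$ there is a cubic planar graph $G_N$ on $n=\Theta(N^2)$ vertices with
this property. Let $w_1,\dots,w_m:E(G_N)\to\{-W,\dots,W\}$ be weight functions with
\[
(8nW+1)^m<\frac{(4/3)^{N/4}}{N^2}.
\]
Then some nice cycle of $G_N$ has zero circulation under all of $w_1,\dots,w_m$.
\end{theorem}

Say that a list of weight functions is \emph{isolating} for $G$ if every spanning
subgraph that has a perfect matching has a unique minimum weight perfect matching under
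at least one function in the list.

\begin{corollary}\label{cor:list}
An isolating list for $G_N$ with $m$ members and integer weights of absolute value at
most $W$ satisfies $m\log(nW)=\Omega(\sqrt n)$. Thus a single weight function needs
$W=2^{\Omega(\sqrt n)}$, and polynomially bounded weights need
$m=\Omega(\sqrt n/\log n)$.
\end{corollary}

No assumption is made about how the weights are computed. Even with quasi-polynomial
weights, a scheme that chooses its weights without seeing the subgraph must use
$(\frac12-o(1))\log_2 n$ random bits. For bipartite planar graphs it needs none.

In Section~\ref{sec:ext} we show that the bound $2^{\Omega(\sqrt n)}$ is tight. We also
show that the lower bound is not special to $G_N$. It holds, with an exponent linear in
the treewidth, for every graph obtained from a cubic planar graph by replacing each
vertex with a triangle.

\section{Overview and Technical Ideas}

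\subsection{Area weights and the difficulty caused by odd faces}

In a bipartite planar graph, a perfect matching orients each of its alternating cycles.
The weights can be chosen so that the circulation of a cycle is, up to sign, the number
of faces it encloses. All of these faces count with the same sign, so nothing cancels.

Odd faces destroy this consistency. If we replace every vertex of a cubic planar graph
with a triangle, then, as Fisher observed \cite{Fis}, perfect matchings correspond to
assignments of spins $\pm1$ to the original faces, up to a global sign. The weight of a
matching becomes an energy $\sum J_{uv}\sigma_u\sigma_v$. Flipping a set $S$ of spins
changes the matching along a single cycle whenever both $S$ and its complement are
connected. So we must find spins, and such a set $S$, for which the flip costs no energy.

\subsection{The key issue: one cycle rather than many}

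It is easy to find a flip of zero cost if $S$ may be disconnected. Take $N$ parallel
columns of faces. If the weights are much smaller than $2^N$, then by the pigeonhole
principle some signed sum of their costs vanishes, and the signs can be realized by
choosing the spins of the columns. This gives several cycles whose circulations add up
to zero. It does not contradict isolation, since each of the cycles may have nonzero
circulation.

We therefore have to connect consecutive chosen columns at no cost. Between two columns
there are many horizontal lanes, and the pigeonhole principle gives a set of lanes of
total cost zero. But two full lanes enclose a hole, and the boundary of the hole is one
more cycle. We may use exactly one full lane.

Our solution is to cut every lane into a left piece and a right piece. One lane, the
\emph{bridge}, contributes both of its pieces. The cost of its left piece is cancelled by
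left pieces of other lanes, and the cost of its right piece is cancelled by right pieces
of yet other lanes. These extra pieces hang from the columns and enclose nothing; see
Figure~\ref{fig:bridge}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.3]
\fill[gray!60] (0,0) rectangle (1,13);
\fill[gray!60] (12,0) rectangle (13,13);
\fill[gray!60] (1,7) rectangle (12,8);
\fill[gray!60] (1,1) rectangle (5,2);
\fill[gray!60] (1,9) rectangle (5,10);
\fill[gray!60] (5,3) rectangle (12,4);
\fill[gray!60] (5,11) rectangle (12,12);
\draw[dashed] (5,-0.5) -- (5,13.5);
\node[right] at (13.3,7.5) {\small bridge};
\node[below] at (0.5,0) {\small $K_i$};
\node[below] at (12.5,0) {\small $K_j$};
\end{tikzpicture}
\caption{Two columns joined by one bridge. The hanging pieces cancel its cost.}
\label{fig:bridge}
\end{figure}

\subsection{The remaining ideas}

There is a circularity in this plan. The sign with which a piece contributes is set by a
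spin next to the column, and that spin also affects the cost of the column. So these
signs must be fixed before the columns are chosen. Yet the pieces are known only after
the columns are chosen.

We break the circle by fixing the signs at random, once and for all. An encoding argument
shows that, with overwhelming probability, more than half of the lanes can have their
left piece cancelled by earlier lanes with the signs already given. The same holds on the
right. A random partition of the lanes keeps the two sides from using a common lane, and a
union bound then covers all pairs of columns. Only $N$ lanes are needed, which is what
makes the final bound tight.

\section{Preliminaries}

Graphs are simple. For a set $S$ of vertices, $\delta(S)$ is the set of edges with exactly
one end in $S$. We write $[N]=\{1,\dots,N\}$. A list $w_1,\dots,w_m$ is treated as one
weight function $w$ with values in $\Z^m$.

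\subsection{Circulations and isolation}

The circulation of an even cycle with consecutive edges $e_1,\dots,e_{2k}$ is
$\sum_i(-1)^i w(e_i)$. It is defined up to sign. The next fact is standard.

\begin{lemma}\label{lem:isolate}
If $w_1,\dots,w_m$ is an isolating list for $G$, then no nice cycle of $G$ has zero
circulation under all of $w_1,\dots,w_m$.
\end{lemma}

\begin{proof}
A nice cycle, together with a perfect matching of the other vertices, is a spanning
subgraph with exactly two perfect matchings. Their weights differ by the circulation of
the cycle.
\end{proof}

Corollary~\ref{cor:list} follows at once from Theorem~\ref{thm:main} and
Lemma~\ref{lem:isolate}.

\subsection{Fisher graphs}

Let $H$ be a cubic graph. Its \emph{Fisher graph} $F(H)$ is obtained by replacing every
vertex with a triangle and attaching the three incident edges to different corners. The
edges of $H$ are called \emph{long} and the edges of the triangles \emph{short}. The graph
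$F(H)$ is cubic, and it is planar if $H$ is. If it has $n$ vertices, then it has $n/2$ long
edges.

A set $A\subseteq E(H)$ is \emph{even} if it has even degree at every vertex. Put
$s_e(A)=-1$ for $e\in A$ and $s_e(A)=1$ otherwise.

\begin{lemma}\label{lem:fisher}
Let $w:E(F(H))\to\{-W,\dots,W\}^m$. There are vectors $J_e\in\Z^m$, for $e\in E(H)$, with
$\|J_e\|_\infty\le 8W$ such that the following holds. If $A$ is even, $C$ is a cycle of
$H$, and
\[
\sum_{e\in C}s_e(A)\,J_e=0,
\]
then $F(H)$ has a nice cycle of zero circulation.
\end{lemma}

\begin{proof}
For an even set $A$, define a perfect matching $M_A$ of $F(H)$. Take the long edges that
are not in $A$. In each triangle they cover either all three corners or exactly one. In
the second case, add the short edge between the two uncovered corners.

Write $s_e=s_e(A)$. The indicator that a long edge $e$ is in $M_A$ is $(1+s_e)/2$. At a
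triangle with long edges $e,f,g$, the indicator of the short edge opposite to $e$ is
$(1+s_e-s_f-s_g)/4$, as one checks on the four sign patterns with $s_es_fs_g=1$. Hence
\[
4\,w(M_A)=c+\sum_{e\in E(H)}s_e(A)\,J_e
\]
for vectors $c$ and $J_e$ that do not depend on $A$. Here $J_e$ is $2w(e)$ plus a signed
sum of the weights of the six short edges in the triangles at the ends of $e$. So
$\|J_e\|_\infty\le8W$.

Let $A'=A\triangle C$, which is also even. The hypothesis gives $w(M_A)=w(M_{A'})$. It
remains to show that $M_A\triangle M_{A'}$ is a single cycle. It is a disjoint union of
even cycles, and its long edges are exactly those of $C$. Each of these cycles contains a
long edge, because a triangle contains no even cycle. The long edges of any one cycle form
an even subset of $C$, and the only nonempty such subset is $C$ itself. So there is exactly
one cycle. It is nice, since $M_A\cap M_{A'}$ matches the remaining vertices.
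\end{proof}

\subsection{Spins and droplets}

Let $Q$ be a triangulation of the sphere and let $H$ be its dual, a cubic planar graph. We
identify the edges of $Q$ with those of $H$.

\begin{definition}
A \emph{droplet} is a set $S\subseteq V(Q)$ such that $S$ and its complement are both
nonempty and induce connected subgraphs. Given vectors $J_e$ on the edges and spins
$\sigma:V(Q)\to\{\pm1\}$, the \emph{cost} of $S$ is
\[
\mathcal E(S,\sigma)=\sum_{uv\in\delta(S)}\sigma_u\sigma_v\,J_{uv}.
\]
\end{definition}

We use two standard facts of planar duality. If $S$ is a droplet, then $\delta(S)$ is a
cycle of $H$. For any spins, the set $A=\{uv:\sigma_u\ne\sigma_v\}$ is even in $H$, and
$s_{uv}(A)=\sigma_u\sigma_v$. So a droplet of cost zero supplies the hypothesis of
Lemma~\ref{lem:fisher}.

\section{Main Construction}

\subsection{The graph}

Let $Q_N$ have a vertex $(x,y)$ for all integers $0\le x\le 5N+5$ and $0\le y\le 2N$, and
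one more vertex $\infty$. Join $(x,y)$ to $(x+1,y)$, $(x,y+1)$, and $(x+1,y+1)$ whenever
these exist. Join $\infty$ to every vertex on the boundary of the rectangle. This is a
triangulation of the sphere. Let $H_N$ be its dual, and let $G_N=F(H_N)$. Then $G_N$ is a
cubic planar graph with $\Theta(N^2)$ vertices.

\begin{lemma}\label{lem:droplet}
Let $J:E(Q_N)\to\Z^m$ satisfy $\sum_e\|J_e\|_\infty\le\Lambda$, and put
$B=(2\Lambda+1)^m$. If
\begin{equation}\label{eq:small}
N^2B<(4/3)^{N/4},
\end{equation}
then there are spins $\sigma$ and a droplet $S$ with $\mathcal E(S,\sigma)=0$.
\end{lemma}

The main theorem follows from this lemma.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the vectors $J_e$ of Lemma~\ref{lem:fisher}. There are $n/2$ of them, so we may use
$\Lambda=4nW$. The hypothesis of the theorem is then \eqref{eq:small}.
Lemma~\ref{lem:droplet} gives a droplet of cost zero, and Lemma~\ref{lem:fisher} turns it
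into a nice cycle of zero circulation.
\end{proof}

The rest of this section proves Lemma~\ref{lem:droplet}. The size of $J$ enters only
through one observation: every signed sum of the vectors $J_e$ over distinct edges lies in
the box $[-\Lambda,\Lambda]^m$, which has at most $B$ integer points.

\subsection{Columns, lanes, and pieces}

For $j\in[N]$, the \emph{column} $K_j$ is the set of vertices with $x=5j$. For $k\in[N]$,
\emph{lane} $k$ is the row $y=2k-1$. The rows with even $y$, which include the top and
bottom rows, are \emph{spacers}. No edge joins two different columns or two different
lanes.

Fix a pair $i<j$. The part of lane $k$ strictly between $K_i$ and $K_j$ splits into two
\emph{pieces},
\[
L_k=\{(x,2k-1):5i+1\le x\le 5i+2\},\qquad
R_k=\{(x,2k-1):5i+3\le x\le 5j-1\}.
\]
Exactly one edge joins $L_k$ to $R_k$. We call it the \emph{middle edge} of the lane and
write $t_k$ for its vector. Neither end of the middle edge is adjacent to $K_i$ or $K_j$.

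Every other edge leaving $L_k$ goes either to $K_i$ or to a spacer vertex strictly between
the two columns. Let $r_k$ and $p_k$ be the sums of $J$ over these two kinds of edges,
respectively. Define $r'_k$ and $p'_k$ in the same way for $R_k$ and $K_j$. Finally put
\[
a_k=(p_k-r_k,\;t_k)\in\Z^{2m},\qquad b_k=(p'_k-r'_k,\;t_k)\in\Z^{2m}.
\]
All of these objects depend on the pair $(i,j)$, which we leave out of the notation. We
need the following lemma, whose proof is postponed to Section~\ref{sec:zero}.

\begin{lemma}\label{lem:bridge}
Let $a_1,\dots,a_N$ and $b_1,\dots,b_N$ be integer vectors. Suppose that for every
$I\subseteq[N]$ the sums $\sum_{k\in I}\pm a_k$ take at most $B^2$ values, and that the
same holds for the $b_k$. Choose $\rho\in\{\pm1\}^N$ uniformly at random. With probability
at least $1-2B(3/4)^{N/4}$, there are sets $U,U'\subseteq[N]$ such that
\begin{equation}\label{eq:bridge}
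|U\cap U'|=1,\qquad \sum_{k\in U}\rho_ka_k=0,\qquad \sum_{k\in U'}\rho_kb_k=0.
\end{equation}
\end{lemma}

Our vectors satisfy the hypothesis, since each of the two components of $\sum\pm a_k$, and
of $\sum\pm b_k$, is a signed sum over distinct edges. There are fewer than $N^2/2$ pairs
$(i,j)$. By \eqref{eq:small} and a union bound, some choice of $\rho$ admits sets as in
\eqref{eq:bridge} for all pairs at once. Fix this $\rho$.

\subsection{Choosing the columns}

Define \emph{background spins} $\sigma^0$. Every vertex of lane $k$ gets $\rho_k$. Every
spacer vertex, and the vertex $\infty$, gets $+1$. For $j\in[N]$ let
\[
h_j=\sum_{\substack{uv\in E(Q_N)\\ u\in K_j,\ v\notin K_j}}\sigma^0_v\,J_{uv}.
\]
The cuts $\delta(K_j)$ are disjoint, so the $2^N$ subset sums of $h_1,\dots,h_N$ take at
most $B$ values. Since $B<2^N$, two of them agree. Subtracting one from the other gives a
nonempty set $T\subseteq[N]$ and signs $\kappa_j\in\{\pm1\}$ with
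\begin{equation}\label{eq:columns}
\sum_{j\in T}\kappa_jh_j=0.
\end{equation}

\subsection{Assembling the droplet}

\begin{proof}[Proof of Lemma~\ref{lem:droplet}]
A \emph{gap} is a pair $i<j$ of consecutive elements of $T$. For each gap take sets $U,U'$
satisfying \eqref{eq:bridge}. Their common element $k^*$ is the bridge of the gap. Let $S$
consist of the columns $K_j$ with $j\in T$ together with, for every gap, the pieces $L_k$
with $k\in U$ and the pieces $R_k$ with $k\in U'$.

\emph{The set $S$ is a droplet.} Each column is a path, each chosen piece is a path
attached to a chosen column, and the two pieces of a bridge join consecutive columns. So
$S$ is connected.

For the complement, consider the vertices strictly between the two columns of a gap. Every
spacer forms a path there that avoids $S$. Every lane vertex outside $S$ is adjacent to the
spacers above and below it. Every lane except the bridge has such a vertex, because
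$U\cap U'=\{k^*\}$. Hence all vertices outside $S$ above the bridge are connected to the
top row, and those below it are connected to the bottom row. Both rows are adjacent to
$\infty$. The vertices to the left of the first chosen column form a rectangle adjacent to
$\infty$, and so do those to the right of the last. So the complement is connected.

\emph{The spins.} Start from $\sigma^0$. Give every vertex of $K_j$ the spin $\kappa_j$,
for each $j\in T$. Then make these changes in each gap $i<j$.
\begin{enumerate}
\item For $k\in U$, give every vertex of $L_k$ the spin $\kappa_i\rho_k$. For $k\in U'$,
give every vertex of $R_k$ the spin $\kappa_j\rho_k$.
\item For $k\in U\setminus\{k^*\}$, give the right end of the middle edge of lane $k$ the
spin $\kappa_i$. For $k\in U'\setminus\{k^*\}$, give the left end of the middle edge the
spin $-\kappa_j$.
\end{enumerate}
A vertex changed in the second step lies outside $S$, and its only edge to $S$ is the
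middle edge. All other vertices outside $S$ keep their background spins. Call the result
$\sigma$.

\emph{The cost.} The edges of $\delta(S)$ are of three kinds: edges leaving a chosen
column, edges from a chosen piece to a spacer vertex outside $S$, and middle edges.

If no pieces were attached to the column $K_j$, its edges would contribute $\kappa_jh_j$.
Attaching a piece $L_k$ to $K_i$ removes the edges between them from the cut, which
subtracts $\kappa_i\rho_kr_k$. It adds the edges from $L_k$ to the spacers, which
contribute $\kappa_i\rho_kp_k$. The same computation applies to right pieces. So the first
two kinds of edges contribute
\[
\sum_{j\in T}\kappa_jh_j+\sum_{\text{gaps }i<j}\Bigl(
\kappa_i\sum_{k\in U}\rho_k(p_k-r_k)+\kappa_j\sum_{k\in U'}\rho_k(p'_k-r'_k)\Bigr).
\]
This vanishes by \eqref{eq:columns} and the first components of \eqref{eq:bridge}.

The middle edge of a bridge lies inside $S$. For $k\in U\setminus\{k^*\}$, the middle edge
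contributes $(\kappa_i\rho_k)\kappa_it_k=\rho_kt_k$. For $k\in U'\setminus\{k^*\}$, it
contributes $(\kappa_j\rho_k)(-\kappa_j)t_k=-\rho_kt_k$. By the second components of
\eqref{eq:bridge}, the middle edges of one gap contribute
\[
\sum_{k\in U\setminus\{k^*\}}\rho_kt_k-\sum_{k\in U'\setminus\{k^*\}}\rho_kt_k
=-\rho_{k^*}t_{k^*}+\rho_{k^*}t_{k^*}=0.
\]
Hence $\mathcal E(S,\sigma)=0$.
\end{proof}

\section{Zero-Sum Sets Under Random Signs}\label{sec:zero}

In this section we prove Lemma~\ref{lem:bridge}.

\begin{definition}
Let $I\subseteq[N]$ and $\rho\in\{\pm1\}^N$. An index $k\in[N]$ is \emph{free} for $(a,I)$
if there is a set $D\subseteq I\cap[k-1]$, possibly empty, with
\[
\rho_ka_k+\sum_{l\in D}\rho_la_l=0.
\]
Otherwise $k$ is \emph{stuck}.
\end{definition}

Note that $k$ need not belong to $I$, and that its status depends on $I$ only through
$I\cap[k-1]$.

\subsection{Few indices are stuck}

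The idea is to recover the signs on $I$ from their signed sum, working from the last index
to the first. The sign of a stuck index is forced, so only the free indices cost a bit of
advice. The sum carries little information, so most indices must be free.

\begin{lemma}\label{lem:kraft}
Fix $I$, and let $Y$ be the number of stuck indices in $I$. Then $\E_\rho[2^Y]\le B^2$.
\end{lemma}

\begin{proof}
Only the signs on $I$ matter. For $\rho\in\{\pm1\}^I$, let $f(\rho)$ be the number of free
indices in $I$, and let $s(\rho)=\sum_{k\in I}\rho_ka_k$. We claim that for every vector
$s$,
\begin{equation}\label{eq:kraft}
\sum_{\rho\,:\,s(\rho)=s}2^{-f(\rho)}\le1.
\end{equation}
We use induction on $|I|$; the empty set is trivial. Let $k$ be the largest element of $I$.
The status of the smaller indices does not depend on $\rho_k$. Once $\rho_k$ is fixed, the
condition $s(\rho)=s$ prescribes the signed sum over $I\setminus\{k\}$. So if only one
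value of $\rho_k$ occurs in \eqref{eq:kraft}, the claim follows from the induction
hypothesis.

Suppose that both values occur. Given $\rho$ with $s(\rho)=s$, choose $\rho'$ with
$s(\rho')=s$ and $\rho'_k\ne\rho_k$. Let $D$ be the set on which they differ. Then $k\in D$
and
\[
2\sum_{l\in D}\rho_la_l=s(\rho)-s(\rho')=0.
\]
So $k$ is free for every $\rho$ in the sum. By the induction hypothesis, each value of
$\rho_k$ contributes at most $1/2$. This proves \eqref{eq:kraft}.

Now $Y=|I|-f(\rho)$, so $\E_\rho[2^Y]=\sum_\rho2^{-f(\rho)}$. By \eqref{eq:kraft} this is at
most the number of values of $s(\rho)$, which is at most $B^2$.
\end{proof}

\subsection{An index that is free on both sides}

\begin{proof}[Proof of Lemma~\ref{lem:bridge}]
Choose $I\subseteq[N]$ uniformly at random, independently of $\rho$. Let $X$ be the number
of indices in $[N]$ that are stuck for $(a,I)$, and let $Y$ be the number of these that lie
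in $I$.

Fix $\rho$, and reveal whether $k\in I$ for $k=1,\dots,N$ in turn. The status of $k$ is
known before its own membership is revealed. A free index contributes the factor $1$ to
$(4/3)^X2^{-Y}$. A stuck index contributes $4/3$ or $2/3$, each with probability $1/2$.
Every factor has conditional mean $1$, so
\[
\E\bigl[(4/3)^X2^{-Y}\bigr]=1.
\]
By the Cauchy--Schwarz inequality and Lemma~\ref{lem:kraft},
\[
\E\bigl[(4/3)^{X/2}\bigr]\le
\E\bigl[(4/3)^X2^{-Y}\bigr]^{1/2}\,\E\bigl[2^Y\bigr]^{1/2}\le B.
\]
Markov's inequality gives $\Pr[X\ge N/2]\le B(3/4)^{N/4}$.

The set $[N]\setminus I$ is also uniform, so the same bound holds for the number of indices
that are stuck for $(b,[N]\setminus I)$. With probability at least $1-2B(3/4)^{N/4}$, both
numbers are below $N/2$. In that case some index $k$ is free on both sides, with witnesses
$D\subseteq I\cap[k-1]$ and $D'\subseteq[k-1]\setminus I$. The sets $U=D\cup\{k\}$ and
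$U'=D'\cup\{k\}$ satisfy \eqref{eq:bridge}. Whether such sets exist depends on $\rho$
alone, so the probability bound holds over the choice of $\rho$.
\end{proof}

\section{Extensions}\label{sec:ext}

We first show that Theorem~\ref{thm:main} is tight for a single weight function. The
argument is a routine use of separators, and we include it for completeness.

\begin{theorem}\label{thm:upper}
Every planar graph on $n$ vertices has integer edge weights of absolute value
$2^{O(\sqrt n)}$ under which every even cycle has nonzero circulation.
\end{theorem}

\begin{proof}
First assume that all degrees are at most $3$. By the theorem of Lipton and Tarjan
\cite{LT}, deleting $O(\sqrt n)$ vertices leaves components with at most $2n/3$ vertices.
Give the deleted vertices the distinct ranks $0,1,2,\dots$, and recurse in each component
using larger ranks. All ranks are $O(\sqrt n)$, and every connected subgraph has a unique
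vertex of least rank.

At each vertex $v$, give the incident edges distinct digits $d_v(e)\in\{0,1,2\}$. For
$e=uv$ put
\[
w(e)=d_u(e)\,3^{\operatorname{rank}(u)}+d_v(e)\,3^{\operatorname{rank}(v)}.
\]
The two edges of an even cycle at a vertex $v$ have opposite signs in the circulation. So
$v$ contributes $3^{\operatorname{rank}(v)}$ times one of $\pm1,\pm2$. If the least rank on
the cycle is $r$, the circulation is therefore nonzero modulo $3^{r+1}$.

For a general planar graph $G$, replace each vertex $v$ of degree $k\ge1$ with a path
$v_1,\dots,v_{2k-1}$, and attach its $i$th edge in the cyclic order to $v_{2i-1}$. The
resulting graph $G'$ is planar, has $O(n)$ vertices, and has maximum degree at most $3$.
Let $w'$ be the weights just constructed for $G'$. If $e$ is the $i$th edge at $v$, put
\[
\phi_v(e)=\sum_{l=1}^{2i-2}(-1)^{l+1}w'(v_lv_{l+1}).
\]
For $e=uv$ define $w(e)=w'(e)+\phi_u(e)+\phi_v(e)$. An even cycle of $G$ lifts to an even
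cycle of $G'$, since each vertex is replaced by a subpath of even length. If the cycle uses
$e$ and $e'$ at $v$, and $e$ has the positive sign, then this subpath contributes
$\phi_v(e)-\phi_v(e')$ to the circulation. So the two cycles have the same circulation.
\end{proof}

Next we show that every planar Fisher graph of large treewidth has the same obstruction.

\begin{theorem}\label{thm:tw}
Let $H$ be a cubic planar graph of treewidth $k$, and let $F(H)$ have $n$ vertices. An
isolating list for $F(H)$ with $m$ members and integer weights of absolute value at most
$W$ satisfies $m\log(nW)=\Omega(k)$.
\end{theorem}

\begin{proof}
We may assume that $k$ is large. The graph $H_N$ has two vertices inside each unit square
of the rectangle that defines $Q_N$, and a cycle running around that rectangle. Refine each
unit square, and each square in a ring around the rectangle, into a grid of constant size.
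This shows that a square grid of side $O(N)$ contains a subdivision of $H_N$.

Robertson, Seymour, and Thomas \cite{RST} proved that a planar graph of treewidth $k$ has a
square grid minor of side $\Omega(k)$. So $H$ has an $H_N$ minor for some $N=\Omega(k)$.
Since $H_N$ is cubic, $H$ contains a subdivision of it.

Take the vectors $J_e$ of Lemma~\ref{lem:fisher} for $H$. Give each edge of $H_N$ the sum
of these vectors along its path in the subdivision. The paths are edge-disjoint, so we may
again use $\Lambda=4nW$. Suppose that \eqref{eq:small} holds. Then Lemma~\ref{lem:droplet}
gives an even set $A$ and a cycle $C$ of $H_N$ with $\sum_{e\in C}s_e(A)J_e=0$. Replacing
edges by their paths gives an even set and a cycle of $H$ with the same property. By
Lemmas~\ref{lem:fisher} and~\ref{lem:isolate}, the list is then not isolating. So
\eqref{eq:small} fails, which is the stated bound.
\end{proof}

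\section{Discussion}

The main open problem is still an $\NC$ algorithm for perfect matching in general graphs.
Our results limit one method and say nothing against such an algorithm. Indeed, the graphs
$G_N$ are handled by \cite{AV}. They do show that this algorithm cannot be replaced by one
small weight function that serves a planar graph and all of its subgraphs.

Corollary~\ref{cor:list} leaves room for lists of polynomial length. By the Isolation Lemma
and a union bound over subgraphs, every planar graph has an isolating list of $O(n)$
polynomially bounded weight functions. Where between $\sqrt n/\log n$ and $n$ does the
optimal length lie? Can a list of polynomial length be constructed in logarithmic space?

Our graphs have linearly many odd faces, while planar graphs with no odd faces have small
weights. How many odd faces does it take to force superpolynomial weights?

\end{document}
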